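\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\PP}{\mathbf P}
\newcommand{\GG}{\ddot\Gamma_X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sD}{\mathsf D}
\newcommand{\cc}{\mathsf c}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\eop}{\quad$\blacksquare$\vspace{2mm}}

\begin{document}

\begin{center}\LARGE\bf
Exact Criteria for the Feller Properties\\[2mm] of the Heat Semigroup\\[2mm] on Configuration Spaces
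\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a complete, connected, stochastically complete Riemannian manifold of infinite volume. Kondratiev, Lytvynov and R\"ockner proved two Feller properties of the heat semigroup on the configuration space over $X$: a strong Feller property for local functions, under heat kernel and volume bounds, and the Feller property for the intrinsic metric $\rho$, when $X=\R^d$. We give necessary and sufficient conditions for both, with no further assumption on $X$. The first property always holds on the largest possible state space, and we determine exactly which convergence of configurations it requires. The second holds if and only if the heat kernel of $X$ is Lipschitz in the Gaussian Hellinger--Kantorovich distance, up to an explicit additive error. The same inequality for the Hellinger distance characterizes the strong Feller property for $\rho$. The two conditions are not equivalent, neither requires a uniform gradient estimate, and both can fail on a surface that is bi-Lipschitz equivalent to the plane. On another surface, the semigroup maps a bounded Lipschitz function to a function with no continuous version. Finally, we show that the independent particle process is a diffusion on the largest state space.
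\end{abstract}

\noindent 2020 Mathematics Subject Classification: Primary 47D07, 60J60; Secondary 49Q22, 58J35, 60G57

\tableofcontents

\section{Introduction}

Albeverio, Kondratiev and R\"ockner \cite{AKR} lifted the Riemannian structure of a manifold $X$ to the space $\Gamma_X$ of its infinite, locally finite subsets. The lifted gradient and the Poisson measure $\pi_m$ define a Dirichlet form, with operator $H^\Gamma$. The heat semigroup $e^{-tH^\Gamma}$ describes infinitely many independent Brownian particles, and the intrinsic metric of the form is the $L^2$-transportation distance $\rho$, see \cite{RS}.

The pointwise theory of this semigroup was developed by Kondratiev, Lytvynov and R\"ockner \cite{KLR}. They assume a heat kernel bound and polynomial volume growth:
\begin{description}
\item[\rm(C1)] $p(t,x,y)\le C_t\exp[-d(x,y)^{1+\eps_t}]$ with some $\eps_t>0$;
\item[\rm(C2)] $m(B(x_0,r))\le Cr^N$ for some $N$.
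\end{description}
Under these conditions they realize the semigroup by kernels $\PP_t$ on the set $\Gamma_\infty$ of configurations with $\sum_{x\in\gamma}e^{-d(x_0,x)/n}<\infty$ for all $n$. Their central results are two Feller properties. First, $\PP_tF$ is continuous in a weighted vague topology for a class of $F$ that includes all bounded local functions. Second, if $X=\R^d$, then $\PP_t$ preserves the bounded $\rho$-continuous functions. They also construct a diffusion on $\Gamma_\infty$. For this they add a version (C$1'$) of (C1) that is locally uniform in $t$, and a uniform tail bound (C3) for short-time displacements.

Other state spaces were constructed in \cite{KLR2}, again under volume and tail bounds. Erbar and Huesmann \cite{EH} proved Wasserstein contraction for $\PP_t$ when the Ricci curvature of $X$ is bounded below, and Deng \cite{Deng} lifted Harnack inequalities from $X$ to $\Gamma_X$. Dello Schiavo and Suzuki \cite{DS} identified the kernel of $e^{-tH^\Gamma}$ almost everywhere without metric assumptions. They also showed that, under a lower Ricci bound, the semigroup maps $L^\infty(\pi_m)$ to $\rho$-Lipschitz functions. All results on $\rho$-continuity known to us rest on a uniform gradient estimate on $X$. The present paper determines when the two Feller properties hold.

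In the first part we remove (C1) and (C2). With $h_t(x):=p(t,x,x_0)$, we consider the set $\Theta$ of configurations such that $\sum_{x\in\gamma}h_t(x)<\infty$ for all $t>0$. It is exactly the set of configurations from which the particles stay locally finite. We prove that $\PP_tF(\gamma_j)\to\PP_tF(\gamma)$ for all $t$ and all bounded local $F$ if and only if $\gamma_j\to\gamma$ vaguely and the above sums converge (Theorem~\ref{local}).

The second part contains our main result, Theorem~\ref{main}. Fix $t>0$, and let $p_{t,x}$ be the law at time $t$ of Brownian motion started at $x$. Then $\PP_t$ is Feller on $(\Theta,\rho)$ if and only if, for some $C$ and $T$,
\begin{equation}\label{intro}
\sK^2(p_{t,x},p_{t,y})\le C\big(d(x,y)^2+h_T(x)\big),\qquad x,y\in X.
\end{equation}
Here $\sK$ is the Gaussian Hellinger--Kantorovich distance of Liero, Mielke and Savar\'e \cite{LMS}. The kernel $\PP_t$ is strong Feller on $(\Theta,\rho)$ if and only if \eqref{intro} holds with the Hellinger distance $\sH$ in place of $\sK$. The theorem also covers the state spaces of \cite{KLR}, with other error terms. The same inequalities without an error term characterize Lipschitz regularization (Theorem~\ref{lip}). For $\sH$, the inequality without an error term is the reverse Poincar\'e inequality, by work of Luise and Savar\'e \cite{LS} and Baudoin and Eldredge \cite{BE}. So we obtain the exact hypothesis for the regularization theorem of \cite{DS}.

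Three examples show that these conditions are all different, and that the Euclidean theorem of \cite{KLR} does not extend to the manifolds admitted in that paper. In the third example the failure occurs at $\pi_m$-almost every configuration and for every version of the semigroup. We do not obtain a criterion for the existence of merely continuous $\pi_m$-versions: Theorem~\ref{main} concerns the kernels $\PP_t$ themselves.

In the last part we prove, without any of (C1)--(C3), that the independent particle process is a diffusion on $\Theta$ (Theorem~\ref{process}).

\section{Heat kernel and configuration space}

Throughout, $X$ is a complete, connected, stochastically complete smooth Riemannian manifold with distance $d$ and volume measure $m$, and $m(X)=\infty$. We fix $x_0\in X$ and write $B_r$ for the closed ball of radius $r$ about $x_0$. Let $p(t,x,y)$ be the heat kernel of $\frac12\Delta$; it is smooth, positive and symmetric. We put
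$$p_{t,x}(dy):=p(t,x,y)\,m(dy),\qquad T_tf(x):=\int f\,dp_{t,x},\qquad h_t(x):=p(t,x,x_0).$$
Then $T_sh_t=h_{s+t}$ and $\int h_t\,dm=1$. The law of Brownian motion $\omega$ started at $x$ is $P_x$. For probability measures, $\|\mu-\nu\|:=\sup_A|\mu(A)-\nu(A)|$. Positive constants $C,c$ may change from line to line.

\begin{lem}\label{harnack}
Let $\Lambda\subset X$ be compact.

{\rm(a)} Let $I,J\subset(0,\infty)$ be compact intervals with $\max I<\min J$. There is $C$ such that $p(s,x,y)\le Cp(r,x,z)$ for all $x\in X$, $y,z\in\Lambda$, $s\in I$, $r\in J$.

{\rm(b)} For $0<t<T$ there is $C$ such that $P_x(\omega\text{ visits $\Lambda$ by time }t)\le Ch_T(x)$ for all $x\in X$.

{\rm(c)} The map $x\mapsto p_{t,x}$ is continuous in total variation.
\end{lem}

\pf Part (a) is Moser's local parabolic Harnack inequality \cite{Moser}, chained over finitely many coordinate balls and applied to the positive solution $(s,y)\mapsto p(s,x,y)$. The constant does not depend on the solution, hence not on $x$. For (b), the process $h_{T-s}(\omega(s))$, $0\le s\le t$, is a positive continuous martingale with mean $h_T(x)$. It is bounded below by a positive constant whenever $\omega(s)\in\Lambda$, so Doob's inequality applies. Part (c) is Scheff\'e's lemma.\eop

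In particular, $h_s\le Ch_r$ for $s<r$, and each $h_s$ is bounded, because $h_s(x)\le Cp_{s+1,x}(B_1)$.

Let $\GG$ be the space of measures $\gamma=\sum_{k=1}^\infty\eps_{x_k}$ that are finite on compact sets; $\Gamma_X$ consists of those with distinct $x_k$. We write $\la f,\gamma\ra:=\sum_kf(x_k)$. The word ``Borel'' always refers to the vague topology. The points of a configuration can be enumerated in a Borel way. The Poisson measure with intensity $m$ is $\pi_m$, and $H^\Gamma$ is the operator of the Dirichlet form $\frac12\int|\nabla^\Gamma F|^2\,d\pi_m$ of \cite{AKR}. The intrinsic metric is
$$\rho(\gamma,\eta):=\inf\Big(\sum_kd(x_k,y_k)^2\Big)^{1/2}\in[0,\infty],$$
where the infimum runs over all enumerations $(x_k)$ of $\gamma$ and $(y_k)$ of $\eta$.

\section{Heat kernel measures and the largest state space}

For $\gamma=\sum_k\eps_{x_k}$, let $y_k$ be independent with laws $p_{t,x_k}$, and put $\xi:=\sum_k\eps_{y_k}$. By the Borel--Cantelli lemmas, $\xi$ is a.s.\ locally finite if $\sum_kp_{t,x_k}(\Lambda)<\infty$ for all compact $\Lambda$, and a.s.\ not locally finite otherwise. In the first case $\PP_{t,\gamma}$ denotes the law of $\xi$. In the second we follow \cite{KLR} and set $\PP_{t,\gamma}:=0$. We write $\PP_tF(\gamma):=\int F\,d\PP_{t,\gamma}$. For Borel $\psi\colon X\to[0,1]$, independence gives
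\begin{equation}\label{product}
\int\prod_{y\in\xi}(1-\psi(y))\,\PP_{t,\gamma}(d\xi)=\prod_{x\in\gamma}(1-T_t\psi(x))
\end{equation}
whenever $\PP_{t,\gamma}\ne0$. Define
$$\Theta:=\{\gamma\in\GG:\la h_n,\gamma\ra<\infty\text{ for all }n\in\N\}.$$
By Lemma~\ref{harnack}(a), this set does not depend on $x_0$.

\begin{thm}\label{space}
{\rm(a)} We have $\pi_m(\Theta)=1$, and $(\PP_t)$ is a Markov semigroup of kernels on $\Theta$. For $F\in L^2(\pi_m)$, the function $\PP_tF$ is a version of $e^{-tH^\Gamma}F$.

{\rm(b)} If $\gamma\notin\Theta$, then, for each sufficiently large $t$, almost surely every nonempty open set contains infinitely many of the $y_k$.
\end{thm}

\pf Since $\int h_n\,dm=1$, we have $\pi_m(\Theta)=1$. Let $\gamma\in\Theta$. Lemma~\ref{harnack}(b) gives $\PP_{t,\gamma}\neq0$, and $\E\la h_n,\xi\ra=\la h_{n+t},\gamma\ra<\infty$ gives $\PP_{t,\gamma}(\Theta)=1$. The semigroup property is inherited from the product kernels on $X^\N$.

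The last claim in (a) is known \cite{KLR,DS}, and we recall the reason. Take $F(\xi)=\prod_{y\in\xi}(1-\psi(y))$ with $\psi\in C_0^\infty(X)$, $0\le\psi<1$. By \cite[Proposition~4.1]{AKR}, the right side of \eqref{product} equals $e^{-tH^\Gamma}F$. These functions determine probability measures on $\GG$, so $\pi_m$ is invariant and $\PP_t$ is a contraction of $L^2(\pi_m)$. They are also total in $L^2(\pi_m)$, so the two operators coincide.

For (b), suppose that $\la h_n,\gamma\ra=\infty$ and $t>n$. For each ball $U$, Lemma~\ref{harnack}(a) gives $p_{t,x}(U)\ge ch_n(x)$. Apply the second Borel--Cantelli lemma to a countable base of balls.\eop

For $X=\R^d$, the space $\Theta$ is given by the familiar condition that $\sum_{x\in\gamma}e^{-\eps|x|^2}<\infty$ for all $\eps>0$.

\section{The strong Feller property for local functions}

Let $(f_i)$ enumerate the functions $h_n$ together with a countable family of compactly supported continuous functions that determines the vague topology. Put
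$$d_\Theta(\gamma,\eta):=\sum_i2^{-i}\big(1\wedge|\la f_i,\gamma\ra-\la f_i,\eta\ra|\big).$$
This is a separable metric on $\Theta$, and its Borel sets are the vaguely Borel ones. We use the following standard fact. Suppose that $\gamma_j\to\gamma$ vaguely, $g$ is positive and continuous, and $\la g,\gamma_j\ra\to\la g,\gamma\ra<\infty$. Then $\lim_{r\to\infty}\limsup_j\la g1_{B_r^c},\gamma_j\ra=0$, and hence
\begin{equation}\label{ui}
\la f,\gamma_j\ra\to\la f,\gamma\ra\quad\text{for all continuous $f$ with }|f|\le Cg.
\end{equation}
A function on $\GG$ is called local if it depends only on the restriction of the configuration to some compact set.

\begin{thm}\label{local}
For $\gamma_j,\gamma\in\Theta$, the following are equivalent:

{\rm(i)} $d_\Theta(\gamma_j,\gamma)\to0$;

{\rm(ii)} for all $t>0$ and compact $\Lambda$, the law of $\xi|_\Lambda$ under $\PP_{t,\gamma_j}$ converges in total variation to its law under $\PP_{t,\gamma}$;

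{\rm(iii)} $\PP_tF(\gamma_j)\to\PP_tF(\gamma)$ for all $t>0$ and all bounded local Borel $F$;

{\rm(iv)} $\PP_tF(\gamma_j)\to\PP_tF(\gamma)$ for all $t>0$ and all bounded $d_\Theta$-continuous $F$.
\end{thm}

\pf Assume (i), and fix $t,n,\eps$. Choose a ball $B$ with $\gamma(\partial B)=0$ such that $\la h_{n+t}1_{B^c},\gamma+\gamma_j\ra<\eps$ for large $j$. The finitely many points of $\gamma_j$ in $B$ converge to those of $\gamma$. By Lemma~\ref{harnack}(c), we can couple $\xi_j\sim\PP_{t,\gamma_j}$ and $\xi\sim\PP_{t,\gamma}$ so that the particles started in $B$ end at the same places, with probability tending to one. The remaining particles $\xi_j',\xi'$ satisfy
$$\E\la h_n,\xi'+\xi_j'\ra=\la h_{n+t}1_{B^c},\gamma+\gamma_j\ra<\eps.$$
For large $n$, a multiple of $h_n$ dominates $1_\Lambda$ and any given finite set of the $|f_i|$. This proves (ii), and also gives couplings with $\E\, d_\Theta(\xi_j,\xi)\to0$, which proves (iv). Clearly (ii) implies (iii).

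Now assume (iii) or (iv). Let $\psi\in C_0^\infty(X)$, $0\le\psi\le1$, $\psi\ne0$, and $0<\eps<1$. The function $F(\xi)=\prod_{y\in\xi}(1-\eps\psi(y))$ is local and continuous. By \eqref{product},
$$\eps\la T_t\psi,\eta\ra\le-\log\PP_tF(\eta)\le\frac{\eps}{1-\eps}\la T_t\psi,\eta\ra,\qquad\eta\in\Theta.$$
Letting $j\to\infty$ and then $\eps\to0$, we get $\la T_t\psi,\gamma_j\ra\to\la T_t\psi,\gamma\ra$ for all $t>0$. Since $h_n\le CT_{n+1}\psi$, the sequence $\la h_2,\gamma_j\ra$ is bounded. For $t\le1$, Lemma~\ref{harnack}(b) gives
$$|T_t\psi-\psi|\le\tfrac12\int_0^tT_s|\Delta\psi|\,ds\le Ct\,h_2.$$
Therefore $\la\psi,\gamma_j\ra\to\la\psi,\gamma\ra$, so $\gamma_j\to\gamma$ vaguely. Now \eqref{ui} with $g=T_{n+1}\psi$ and $f=h_n$ gives (i).\eop

The unbounded functions treated in \cite{KLR} can be included as well. For symmetric Borel functions $G^{(n)}$ on $X^n$, $n\ge0$, let
$$KG(\xi):=\sum_{n\ge0}\ \sum_{\{y_1,\dots,y_n\}\subset\xi}G^{(n)}(y_1,\dots,y_n).$$

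\begin{cor}\label{K}
Let $d_\Theta(\gamma_j,\gamma)\to0$ and $v(y):=\sup_j\la p(t,\cdot,y),\gamma_j\ra$. If $\sum_n\frac1{n!}\int|G^{(n)}|\,v^{\otimes n}\,dm^{\otimes n}<\infty$, then $\PP_tKG(\gamma_j)\to\PP_tKG(\gamma)$.
\end{cor}

\pf We have $\PP_tKG(\gamma)=\sum_n\frac1{n!}\int G^{(n)}k_\gamma^{(n)}\,dm^{\otimes n}$, where $k^{(n)}_\gamma(y_1,\dots,y_n)$ is the sum of $\prod_lp(t,x_{i_l},y_l)$ over distinct $i_1,\dots,i_n$. By inclusion--exclusion, this is a polynomial in the quantities $\la\prod_{l\in L}p(t,\cdot,y_l),\gamma\ra$, $\varnothing\ne L\subset\{1,\dots,n\}$. They are $d_\Theta$-continuous by Lemma~\ref{harnack}(a) and \eqref{ui}. Since $k^{(n)}_{\gamma_j}\le v^{\otimes n}$, dominated convergence applies.\eop

\begin{rem}\rm
Under (C1) we have $h_t\le C_te^{-d(x_0,\cdot)}$, so $\Gamma_\infty\subset\Theta$. The metric $d_1$ of \cite{KLR} describes vague convergence together with convergence of $\la e^{-d(x_0,\cdot)},\gamma\ra$. It implies $d_\Theta$-convergence, and it gives $v\le Ce^{d(x_0,\cdot)}$. Hence Theorem~6.1 and Corollary~6.2 of \cite{KLR} are special cases of the above.
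\end{rem}

\section{Feller properties with respect to the intrinsic metric}

We recall two distances between probability measures $\mu,\nu$ on $X$. Let $\cc\colon X^2\to[0,\infty]$ be either $d^2$ or the singular cost, which is $0$ on the diagonal and $\infty$ elsewhere. For a finite measure $q$ on $X^2$ with marginals $q_1,q_2$, put
$$J(q):=\Ent(q_1|\mu)+\Ent(q_2|\nu)+\int\cc\,dq,\qquad\sD^2(\mu,\nu):=\inf_qJ(q).$$
Here $\Ent(s\mu|\mu):=\int(s\log s-s+1)\,d\mu$, and the entropy is infinite in the absence of a density. For $\cc=d^2$ we write $\sD=\sK$; this is the Gaussian Hellinger--Kantorovich distance. For the singular cost, $\sD=\sH$ is the Hellinger distance, $\sH^2=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$. In both cases the duality theorem of \cite[Sections~4 and~6]{LMS} states that
\begin{equation}\label{dual}
\sD^2(\mu,\nu)=\sup\Big\{2-\int e^{-f}d\mu-\int e^{-g}d\nu\Big\},
\end{equation}
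where $f,g$ run over bounded Borel functions with $f(x)+g(y)\le\cc(x,y)$ for all $x,y$. We have
\begin{equation}\label{elem}
\sK\le\sH,\qquad\|\mu-\nu\|^2\le\sH^2\le2\|\mu-\nu\|,\qquad\sK^2\le\int(2\wedge d^2)\,dq
\end{equation}
for every coupling $q$ of $\mu$ and $\nu$. For the last bound, evaluate $J$ on the restriction of $q$ to $\{d^2\le2\}$.

Fix $t>0$. By a \emph{weight sequence} we mean an increasing sequence $w=(w_n)$ of positive, continuous, $m$-integrable functions such that, for each compact $\Lambda$, $p_{t,x}(\Lambda)\le Cw_n(x)$ for some $C,n$ and all $x$. Let
$$\Theta_w:=\{\gamma\in\GG:\la w_n,\gamma\ra<\infty\text{ for all }n\}.$$
Three choices are of interest.
\begin{itemize}
\item $w_n=h_1+\dots+h_n$, which is comparable to $h_n$. Then $\Theta_w=\Theta$.
\item $w_n=e^{-d(x_0,\cdot)/n}$, under (C1) and (C2). Then $\Theta_w$ is the space $\ddot\Gamma_\infty$ of \cite{KLR}.
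\item $w_n(x)=p_{t,x}(B_n)$. Then $\Theta_w=\{\gamma:\PP_{t,\gamma}\ne0\}$.
\end{itemize}
Let $S\subset\GG$ be any Borel set with $\PP_{t,\gamma}(S)=1$ for all $\gamma\in\Theta_w$. One can take $S=\GG$, and in the first two cases $S=\Theta_w$.

\begin{thm}\label{main}
{\rm(a)} The following are equivalent:

\quad{\rm(i)} $\PP_tF$ is $\rho$-continuous on $\Theta_w$ for every bounded, Borel, $\rho$-continuous function $F$ on $S$;

\quad{\rm(ii)} the same holds for every bounded, Borel, $\rho$-Lipschitz $F$;

\quad{\rm(iii)} there are $C$ and $n$ such that
\begin{equation}\label{condK}
\sK^2(p_{t,x},p_{t,y})\le C\big(d(x,y)^2+w_n(x)\big),\qquad x,y\in X.
\end{equation}

{\rm(b)} The following are equivalent:

\quad{\rm(i)} $\gamma\mapsto\PP_{t,\gamma}$ is continuous from $(\Theta_w,\rho)$ to the total variation norm;

\quad{\rm(ii)} $\PP_tF$ is $\rho$-continuous on $\Theta_w$ for every bounded Borel $F$;

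\quad{\rm(iii)} there are $C$ and $n$ such that
\begin{equation}\label{condH}
\sH^2(p_{t,x},p_{t,y})\le C\big(d(x,y)^2+w_n(x)\big),\qquad x,y\in X.
\end{equation}
\end{thm}

\pf We treat both parts together. Define $\rho_\cc$ like $\rho$, with $\cc$ in place of $d^2$. Thus $\rho_\cc=\rho$ in case (a), while in case (b) distinct configurations are at infinite distance. We start with two lemmas. For the singular cost, the first is the easy half of Kakutani's theorem \cite{Kak}. The second is a Chernoff bound, related to Maurey's property $(\tau)$ \cite{Maurey}.

\begin{lem}\label{couple}
Suppose that $\sum_k\sD^2(\mu_k,\nu_k)\le\delta$ with $\delta>0$. Then there is a coupling $((y_k),(z_k))$ of $\bigotimes\mu_k$ and $\bigotimes\nu_k$ such that
$$\E\Big[1\wedge\Big(\sum_k\cc(y_k,z_k)\Big)^{1/2}\Big]\le3\sqrt\delta.$$
\end{lem}

\pf We may assume $\delta\le1$. For a probability measure $q$ and $s\ge0$, we have $J(sq)=sJ(q)+2(s\log s-s+1)$. Minimizing over $s$ gives $\sD^2=2-2e^{-J_*/2}$, where $J_*$ is the infimum of $J$ over probability measures. Hence $J_*\le(2\log2)\sD^2$ when $\sD\le1$. So there are probability measures $q^k$ with $\sum_kJ(q^k)\le2\delta$, where the $k$-th term is formed with $\mu_k,\nu_k$.

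Under $q:=\bigotimes q^k$, the mean of $(\sum_k\cc(y_k,z_k))^{1/2}$ is at most $\sqrt{2\delta}$. Entropy is additive over products. By Pinsker's inequality, the total variation distances of the two marginals of $q$ from $\bigotimes\mu_k$ and $\bigotimes\nu_k$ therefore add up to at most $\sqrt{2\delta}$. Glue $q$ to maximal couplings on both sides, and note that $2\sqrt2<3$.\eop

\begin{lem}\label{test}
Let $\delta=\sD^2(\mu,\nu)$ and $N\in\N$. Let $R\subset X$ be Borel and $R^+:=\{x:d(x,R)\le1\}$. There is a Borel function $\Phi\colon\GG\to[0,1]$ with $|\Phi(\xi)-\Phi(\eta)|\le\rho_\cc(\xi,\eta)$ that has the following property. Let $\xi=\sum_{i=1}^N\eps_{u_i}+\zeta$, where the $u_i$ are i.i.d.\ and $\zeta$ is any random configuration. Then
\begin{align*}
\Prob(\Phi(\xi)\ne0)&\le e^{1-N\delta/4}+N\mu(R^c)&&\text{if }u_i\sim\mu,\\
\Prob(\Phi(\xi)\ne1)&\le e^{1-N\delta/4}+\Prob(\zeta(R^+)>0)&&\text{if }u_i\sim\nu.
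\end{align*}
\end{lem}

\pf By \eqref{dual}, there are admissible $f,g$ with $\int e^{-f}d\mu+\int e^{-g}d\nu\le2-\delta/2$. The geometric mean of the two integrals is then at most $e^{-\delta/4}$. After adding a constant to $f$ and subtracting it from $g$, each integral is at most $e^{-\delta/4}$. Markov's inequality gives
\begin{equation}\label{chernoff}
\mu^{\otimes N}\Big(\sum_if(u_i)<1\Big)\le e^{1-N\delta/4},\qquad\nu^{\otimes N}\Big(\sum_ig(u_i)<1\Big)\le e^{1-N\delta/4}.
\end{equation}
Let $A:=\{z\in R^N:\sum_if(z_i)\ge1\}$ and
$$\Phi(\xi):=1\wedge\inf\Big\{\Big(\sum_{i=1}^N\cc(z_i,v_i)\Big)^{1/2}:\ z\in A,\ \sum_{i=1}^N\eps_{v_i}\le\xi\Big\}.$$
The infimum over $z$ is a Borel function of $v$, and $v$ runs over countably many tuples of a Borel enumeration of $\xi$. So $\Phi$ is Borel. The Lipschitz bound is the triangle inequality.

If $(u_i)\in A$, then $\Phi(\xi)=0$, which gives the first estimate. Suppose that $\Phi(\xi)<1$ and $\zeta(R^+)=0$. Then there are $z,v$ as above with $\sum_i\cc(z_i,v_i)<1$. All $v_i$ lie in $R^+$, so they are the points $u_i$ in some order. Hence
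$$\sum_ig(u_i)\le\sum_i\cc(z_i,v_i)-\sum_if(z_i)<0,$$
and \eqref{chernoff} gives the second estimate.\eop

We return to the theorem. In both parts, (i) clearly implies (ii).

\emph{Proof that {\rm(iii)} implies {\rm(i)}.} Let $\rho(\gamma_j,\gamma)\to0$ in $\Theta_w$. Choose enumerations with $\sum_kd(x_k,x_k^j)^2\to0$. For every $M$,
$$\sum_k\sD^2(p_{t,x_k},p_{t,x_k^j})\le2\sum_{k\le M}\|p_{t,x_k}-p_{t,x_k^j}\|+C\sum_kd(x_k,x_k^j)^2+C\sum_{k>M}w_n(x_k).$$
Letting $j\to\infty$ and then $M\to\infty$, we see that the left side tends to zero. Apply Lemma~\ref{couple} for each $j$, and glue the couplings along their common marginal. We obtain $\xi\sim\PP_{t,\gamma}$ and $\xi_j\sim\PP_{t,\gamma_j}$ on one probability space, with $\rho_\cc(\xi_j,\xi)\to0$ in probability. In case (b) this is convergence in total variation. In case (a), every subsequence has a further subsequence along which $\rho(\xi_j,\xi)\to0$ a.s. Along it $F(\xi_j)\to F(\xi)$ a.s., and (i) follows by dominated convergence.

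\emph{Proof that {\rm(ii)} implies {\rm(iii)}.} Suppose that (iii) fails. We choose points $x_n,y_n$, integers $N_n$ and radii $r_n$ inductively, starting from $r_0=0$. The function $w_n(x)+p_{t,x}(B_{r_{n-1}+2})$ is bounded by a multiple of some $w_{n'}(x)$. So there are $x_n,y_n$ such that $\delta_n:=\sD^2(p_{t,x_n},p_{t,y_n})$ satisfies
$$\delta_n>2^{n+3}(4n+18)\big(d(x_n,y_n)^2+w_n(x_n)+p_{t,x_n}(B_{r_{n-1}+2})\big).$$
Since $\delta_n\le2$, we can choose $N_n$ with $4n+16\le N_n\delta_n\le4n+18$. Then
\begin{equation}\label{small}
N_n\big(d(x_n,y_n)^2+w_n(x_n)+p_{t,x_n}(B_{r_{n-1}+2})\big)\le2^{-n-3}.
\end{equation}
Finally, choose $r_n>r_{n-1}+2$ so large that
\begin{equation}\label{tight}
\sum_{l\le n}N_l\,p_{t,x_l}(B_{r_n}^c)\le2^{-n-3}.
\end{equation}
Put
$$\gamma:=\sum_nN_n\eps_{x_n},\qquad\gamma_n:=\gamma-N_n\eps_{x_n}+N_n\eps_{y_n}.$$
By \eqref{small}, $\la w_l,\gamma\ra<\infty$ for each $l$. In particular $\gamma$ is locally finite, and $\gamma,\gamma_n\in\Theta_w$. Also $\rho(\gamma_n,\gamma)^2\le2^{-n-3}$.

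Let $\Phi_n$ be given by Lemma~\ref{test} for $\mu=p_{t,x_n}$, $\nu=p_{t,y_n}$, $N=N_n$ and $R_n:=B_{r_n}\setminus B_{r_{n-1}+2}$. By \eqref{small} and \eqref{tight},
$$\PP_{t,\gamma}(\Phi_n\ne0)\le e^{-n-3}+2\cdot2^{-n-3}\le3\cdot2^{-n-3}.$$
The set $R_n^+$ lies in $B_{r_n+1}\setminus B_{r_{n-1}}$. By \eqref{tight}, the particles started at $x_l$, $l<n$, meet it at time $t$ with probability at most $2^{-n-2}$. By \eqref{small}, those with $l>n$ do so with probability at most $2^{-n-3}$. Hence $\PP_{t,\gamma_n}(\Phi_n=1)\to1$.

The function $F:=\sup_n\Phi_n$ is Borel, takes values in $[0,1]$, and is $1$-Lipschitz for $\rho_\cc$. It satisfies $\PP_tF(\gamma)\le3/8$ and $\PP_tF(\gamma_n)\to1$, which contradicts (ii).\eop

\begin{rem}\rm
Multiple points are not essential here. By Lemma~\ref{harnack}(c), the coinciding particles in $\gamma$ and $\gamma_n$ can be moved apart so slightly that the contradiction persists. So the same criteria hold on $\Theta_w\cap\Gamma_X$.
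\end{rem}

\begin{rem}\rm
Theorem~7.1 of \cite{KLR} asserts continuity on all of $\GG$, with $\PP_tF=0$ where $\PP_{t,\gamma}=0$. For Borel $F$, this assertion holds on a manifold $X$ if and only if \eqref{condK} holds with $w_n(x)=p_{t,x}(B_n)$. It only remains to see that, under this condition, $\gamma\in\Theta_w$ and $\rho(\gamma,\eta)<\infty$ imply $\eta\in\Theta_w$. In that situation $\sum_k\sK^2(p_{t,x_k},p_{t,y_k})<\infty$ for suitable enumerations. Lemma~\ref{couple}, applied to a tail of this series, shows that the particles started from $\eta$ are locally finite with positive probability, as required.
\end{rem}

Next we identify the meaning of the two inequalities without the error term. Let $\mathcal L_\cc$ be the Banach space of Borel functions on $\GG$ with
$$\|F\|_\cc:=\sup|F|+\sup_{\xi\ne\eta}\frac{|F(\xi)-F(\eta)|}{1\wedge\rho_\cc(\xi,\eta)}<\infty.$$
It consists of the bounded $\rho$-Lipschitz Borel functions if $\sD=\sK$, and of all bounded Borel functions if $\sD=\sH$.

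\begin{thm}\label{lip}
For $\sD=\sK$ or $\sD=\sH$, the following are equivalent:

{\rm(i)} $\sD(p_{t,x},p_{t,y})\le Cd(x,y)$ for some $C$ and all $x,y\in X$;

{\rm(ii)} $\PP_tF$ is $\rho$-Lipschitz on $\Theta$ for every $F\in\mathcal L_\cc$;

{\rm(iii)} for every $F\in\mathcal L_\cc$, some version of $e^{-tH^\Gamma}F$ is $\rho$-Lipschitz on a set of full $\pi_m$ measure.
\end{thm}

\pf Under (i), Lemma~\ref{couple} gives $|\PP_tF(\gamma)-\PP_tF(\eta)|\le3C\|F\|_\cc\,\rho(\gamma,\eta)$. Clearly (ii) implies (iii).

Assume (iii), and let $L(F)$ be the least Lipschitz constant of $\PP_tF$ on sets of full measure. This is a finite, lower semicontinuous seminorm on $\mathcal L_\cc$. By Baire's theorem, $L(F)\le C\|F\|_\cc$.

Fix $x,y$ with $\delta:=\sD^2(p_{t,x},p_{t,y})>0$. Choose $N$ with $16\le N\delta\le18$, and a ball $R$ with $Np_{t,x}(R^c)\le\frac1{10}$. Let $\Phi$ be given by Lemma~\ref{test}, so that $\|\Phi\|_\cc\le2$. Let $\zeta$ be a Poisson configuration with intensity $m$ on $B_r^c$. Since $\int p_{t,z}(R^+)\,m(dz)=m(R^+)<\infty$, we can take $r$ so large that $\int_{B_r^c}p_{t,z}(R^+)\,m(dz)\le\frac1{10}$ and $x,y\in B_{r-1}$. Then
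$$\E\,\PP_t\Phi(N\eps_y+\zeta)-\E\,\PP_t\Phi(N\eps_x+\zeta)\ge1-2e^{-3}-\tfrac15>\tfrac12.$$
Replace the $N$ copies of $x$, and those of $y$, by independent uniform points in the $\eps$-balls about them. For small $\eps$ the inequality persists, by Lemma~\ref{harnack}(c). Both configurations now have laws that are absolutely continuous with respect to $\pi_m$. Therefore $\frac12\le2C\sqrt N\,(d(x,y)+2\eps)$. Letting $\eps\to0$ and using $N\le18/\delta$, we obtain (i).\eop

For $\sD=\sH$, condition (i) is equivalent to the reverse Poincar\'e inequality $|\nabla T_tf|^2\le C\,(T_t(f^2)-(T_tf)^2)$, see \cite[Section~3]{BE}. That inequality holds when the Ricci curvature is bounded below, which is the case treated in \cite{DS}.

\section{Examples}

In this section $X=\R^2$ with a complete metric $\lambda^2|dz|^2$ of infinite volume, where $\lambda$ is smooth and $0<\lambda\le1$. We take $x_0=0$, and $D(z,r)$ denotes a Euclidean disc. Brownian motion on $X$ is $Y_t=W_{\tau_t}$. Here $W$ is planar Brownian motion, and $\tau$ is the inverse of $A_u:=\int_0^u\lambda(W_v)^2\,dv\le u$. By recurrence $A_\infty=\infty$, so $X$ is stochastically complete.

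Let $q_{t,x}$ be the law of $W_t$ started at $x$. We call $\lambda$ \emph{thin} if the set $Z:=\{\lambda<1\}$ has Lebesgue measure $|Z\setminus D(0,r)|\le Ce^{-cr^2}$ for all $r\ge0$. The following lemma is proved in the Appendix.

\begin{lem}\label{thin}
Let $\lambda$ be thin. Then {\rm(C1)} holds, and for all $t,a>0$ there are $C,c,T$ such that
$$\|p_{t,x}-q_{t,x}\|\le Ce^{-c|x|^2},\qquad e^{-a|x|^2}\le Ch_T(x),\qquad x\in X.$$
\end{lem}

The first example consists of smoothed cones of angle larger than $2\pi$, a classical obstruction to gradient estimates. Let $\chi$ be smooth and nondecreasing on $[0,\infty)$, with $\chi(s)=s^2$ for $s\le\frac12$ and $\chi(s)=1$ for $s\ge1$. Let $z_k:=(3k,0)$ and $0<r_k\le\frac12$. Put
$$\lambda(z):=\tfrac1k+\big(1-\tfrac1k\big)\chi(|z-z_k|/r_k)\quad\text{on }D(z_k,r_k),\qquad\lambda:=1\quad\text{elsewhere}.$$

\begin{prop}\label{cones}
This surface is bi-Lipschitz equivalent to the Euclidean plane and satisfies all the hypotheses of {\rm\cite{KLR}}. For each $t>0$, the following are equivalent:

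{\rm(i)} $\PP_t$ is Feller on $(\Theta,\rho)$;

{\rm(ii)} $\PP_t$ is strong Feller on $(\Theta,\rho)$;

{\rm(iii)} $r_k\le Ce^{-ck^2}$ for some $C,c>0$.

\noindent The conditions of Theorem~{\rm\ref{lip}} never hold. If $r_k=\frac12$ for all $k$, the Feller property also fails on $(\ddot\Gamma_\infty,\rho)$.
\end{prop}

\pf On the $k$-th disc, regard $\lambda$ as a function of $s=|z-z_k|$. Uniformly in $k$, we have $\lambda(s)\asymp(s/r_k)^2+1/k$, and hence $\sigma(s):=\int_0^s\lambda\asymp s\lambda(s)$. Let $\Psi$ map $z_k+se^{i\theta}$ to $z_k+r_k\sigma(s)\sigma(r_k)^{-1}e^{i\theta}$, and be the identity outside the discs. Its radial and angular stretch factors are comparable to $\lambda$. So $\Psi$ is bi-Lipschitz from $X$ to the plane. Consequently $m(B(x,r))\le Cr^2$, and the Euclidean Nash inequality holds on $X$. It follows \cite{Davies,Gr} that
\begin{equation}\label{gauss}
p(t,x,y)\le Ct^{-1}e^{-c\,d(x,y)^2/t}.
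\end{equation}
These bounds imply (C$1'$), (C2) and (C3).

Let $f(z)$ be the odd function of the second coordinate of $z$ that is $0$ on $[0,1]$, linear on $[1,2]$ and $1$ on $[2,\infty)$. It is $1$-Lipschitz on $X$. By reflection symmetry, $T_tf(z_k)=0$. For $y=z_k+(0,b)$ with $0<b\le1$, symmetry also shows that $T_tf(y)$ is the mean of $f(Y_t)$ on the event that $Y$ has not hit the horizontal axis by time $t$.

Consider the event that the second coordinate of $W$ reaches $3$ before $0$, does so by time $t$, and then stays in $[2,4]$ for a further time $t$. Its probability is at least $cb$. Indeed, level $3$ is reached first with probability $b/3$, and the conditioned motion is a three-dimensional Bessel process. On this event $Y$ avoids the axis up to time $t$ and $f(Y_t)=1$, because $A_u\le u$ and $\lambda=1$ in the strip. Thus $T_tf(y)\ge cb$.

Lemma~\ref{couple} with a single factor gives $|\int f\,d(\mu-\nu)|\le6\sK(\mu,\nu)$. For $y_k:=z_k+(0,r_k/\sqrt k)$ and $k\ge4$ we obtain
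$$\sK(p_{t,z_k},p_{t,y_k})\ge c\,r_kk^{-1/2},\qquad d(z_k,y_k)\le2r_kk^{-3/2}.$$
This excludes condition (i) of Theorem~\ref{lip}. It also shows that \eqref{condK} forces $r_k^2\le Ck\,w_n(z_k)$ for large $k$. On $\Theta$ this gives (iii), by \eqref{gauss}. On $\ddot\Gamma_\infty$ it excludes $r_k=\frac12$.

Finally assume (iii). Then $\lambda$ is thin and $|\Psi(z)-z|\le Ce^{-c|z|^2}$. For $d(x,y)\le1$ this gives $|x-y|\le Cd(x,y)+Ce^{-c|x|^2}$. Moreover,
$$\sH^2(q_{t,x},q_{t,y})=2-2e^{-|x-y|^2/(8t)}\le|x-y|^2/(4t).$$
By the triangle inequality for $\sH$, \eqref{elem} and Lemma~\ref{thin}, condition \eqref{condH} holds for such $x,y$. It is trivial for $d(x,y)>1$. So (ii) holds, and (ii) implies (i).\eop

The other two examples shorten distances along a fine grid while hardly changing the diffusion. This idea goes back to Sturm \cite{Sturm}. Let $\ell\colon\R^2\to(0,1]$ be smooth, and let $G$ be a closed set of Lebesgue measure zero. Then there is a thin $\lambda$ with
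\begin{equation}\label{grid}
\ell\le\lambda\le1,\qquad\lambda=\ell\ \text{ on }G.
\end{equation}
Indeed, take $\lambda=1-\varphi(1-\ell)$, where $\varphi$ is a smooth cutoff that equals $1$ on $G$ and vanishes outside a small enough neighborhood of $G$.

\begin{prop}\label{notstrong}
There is a surface on which every $\PP_t$, $t>0$, is Feller but not strong Feller on $(\Theta,\rho)$.
\end{prop}

\pf Let $\ell(z):=(1+|z|^2)^{-1/4}$. In each closed unit square $Q$ with integer vertices, take a square grid that contains $\partial Q$ and has mesh at most $\min_Qe^{-|z|^2}$. Let $G$ be the union of these grids, and choose $\lambda$ as in \eqref{grid}. Then
\begin{equation}\label{upper}
d(u,v)\le C\int_{[u,v]}\ell\,ds+Ce^{-|u|^2/2},\qquad u,v\in\R^2.
\end{equation}
For $|u-v|\le1$, split the segment into at most three pieces, each in one square, and follow the grid along each piece. A longer segment is cut into pieces of length between $\frac12$ and $1$, on which the error term is absorbed by the integral.

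The function $1/\ell$ is proper and has Euclidean gradient at most $\ell/2$. So it is $\frac12$-Lipschitz on $X$, and $X$ is complete. Let $d(x,y)\le1$. Along a minimizing geodesic we have $\ell\ge\ell(x)/2$, whence $\ell(x)|x-y|\le2d(x,y)$. This implies $1+|z|\asymp1+|x|$ on $[x,y]$, and so $\int_{[x,y]}\ell\,ds\le Cd(x,y)$. Since $\ell(z+b)\le C(1+|b|)\ell(z)$, \eqref{upper} gives
$$d(x+b,y+b)\le C(1+|b|)\,d(x,y)+Ce^{-|x+b|^2/2},\qquad b\in\R^2.$$
Take $b\sim q_{t,0}$. By Lemma~\ref{thin}, changing the pair $(x+b,y+b)$ on an event of probability at most $Ce^{-c|x|^2}$ yields a coupling of $p_{t,x}$ and $p_{t,y}$. By \eqref{elem},
$$\sK^2(p_{t,x},p_{t,y})\le Cd(x,y)^2+Ce^{-c|x|^2}\le C\big(d(x,y)^2+h_T(x)\big).$$
Thus \eqref{condK} holds.

Now let $y=x+(1,0)$ and $|x|\to\infty$. Then $d(x,y)\to0$ by \eqref{upper}, while $\|p_{t,x}-p_{t,y}\|$ tends to a positive constant by Lemma~\ref{thin}. So \eqref{condH} would force some $h_T$ to be bounded below outside a compact set. This contradicts $\int h_T\,dm=1$.\eop

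\begin{prop}\label{ae}
There are a surface satisfying {\rm(C1)} and {\rm(C2)} and a bounded, Borel, $\rho$-Lipschitz function $F$ on $\GG$ with the following property. For every $t>0$, no version of $e^{-tH^\Gamma}F$ is $\rho$-continuous on any set of full $\pi_m$ measure.
\end{prop}

\pf Let $Q_k$ be the closed axis-parallel square of side $k^2$ centered at $(10k^4,0)$. Let $\ell=k^{-6}$ on $Q_k$, and $\ell=1$ outside the Euclidean $1$-neighborhoods of the squares. Let $G$ consist of a grid of mesh $k^{-4}$ in each $Q_k$, and choose $\lambda$ as in \eqref{grid}. Then $Q_k$ has $d$-diameter at most $4k^{-4}$, and $m(Q_k)/k^4\to1$. The radii $r\le R$ for which the circle $|z|=r$ meets $\{\lambda<1\}$ form a set of measure $O(R^{3/4})$. Hence $d(0,z)\ge|z|/2-C$, so $X$ is complete and satisfies (C2). Condition (C1) holds by Lemma~\ref{thin}.

Let $b_k$ be the point of the horizontal axis at Euclidean distance $3$ to the right of $Q_k$. Put
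$$g(z):=\sum_kk^{-1}(1-|z-b_k|)_+,\qquad F(\xi):=\exp(-\la g^2,\xi\ra).$$
Since $\lambda=1$ on the support of $g$, the function $g$ is $1$-Lipschitz on $X$. So $\la g^2,\xi\ra^{1/2}$ changes by at most $\rho$, and $F$ is $\rho$-Lipschitz. With $\psi:=1-e^{-g^2}$, \eqref{product} gives $\PP_tF(\gamma)=\prod_{x\in\gamma}(1-T_t\psi(x))$. This is positive for $\pi_m$-a.e.\ $\gamma$, because $\psi\in L^1(m)$ and $\psi<1$. By Lemma~\ref{thin}, for large $k$ we have $T_t\psi\ge ck^{-2}$ on $E_k:=Q_k\cap D(b_k,4)$.

Let $\gamma\sim\pi_m$. Obtain $\gamma_k$ by moving all points of $\gamma$ in $Q_k$ to independent uniform positions in $E_k$. Almost surely $\gamma(Q_k)/k^4\to1$, by Chebyshev's inequality and the Borel--Cantelli lemma. Therefore, almost surely,
$$\rho(\gamma_k,\gamma)^2\le16k^{-8}\gamma(Q_k)\to0,\qquad\PP_tF(\gamma_k)\le e^{-ck^{-2}\gamma(Q_k)}\to0<\PP_tF(\gamma).$$
The law of each $\gamma_k$ is absolutely continuous with respect to $\pi_m$. So, almost surely, $\gamma$ and all $\gamma_k$ lie in any prescribed set of full measure, and any prescribed version agrees with $\PP_tF$ at these configurations.\eop

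\section{Brownian motion on the largest state space}

We return to a general manifold $X$. For $\gamma=\sum_k\eps_{x_k}$, let $\omega_k$ be independent Brownian motions started at $x_k$, and put $\mathbf X_t:=\sum_k\eps_{\omega_k(t)}$. The next result extends Theorem~8.1 and Corollary~8.1 of \cite{KLR}. By Theorem~\ref{space}(b), its state space cannot be enlarged.

\begin{thm}\label{process}
Let $\gamma\in\Theta$. Almost surely, $\mathbf X_t\in\Theta$ for all $t\ge0$ and the path $t\mapsto\mathbf X_t$ is $d_\Theta$-continuous. The process is strong Markov with transition function $(\PP_t)$. If $\dim X\ge2$ and $\gamma\in\Gamma_X$, then almost surely it stays in $\Gamma_X$.
\end{thm}

\pf Fix $n,L\in\N$ and put $T:=L+n+1$. For $s\le L$, Lemma~\ref{harnack}(a) gives $h_n\le Ch_{T-s}$. Each $h_{T-s}(\omega_k(s))$ is a positive continuous martingale on $[0,L]$. Doob's inequality for finite sums and monotone convergence give
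$$\Prob\Big(\sup_{s\le L}\sum_{k>M}h_n(\omega_k(s))>\eps\Big)\le\frac C\eps\sum_{k>M}h_T(x_k).$$
The right side tends to zero as $M\to\infty$, and the supremum decreases in $M$. So, almost surely, all the series $\sum_kh_n(\omega_k(s))$ converge locally uniformly in $s$. The same follows for $\sum_kf(\omega_k(s))$ with $f$ continuous and compactly supported. This proves the first assertion.

The Markov property is inherited from the labelled process $(\omega_k)$. By Theorem~\ref{local}, $\PP_t$ preserves the bounded $d_\Theta$-continuous functions. Since the paths are continuous, approximating a stopping time from above by discrete ones gives the strong Markov property. Finally, if $\dim X\ge2$, two independent Brownian motions started at distinct points a.s.\ never meet, because the diagonal of $X^2$ is polar. This local fact is established in the proof of \cite[Corollary~8.1]{KLR}, without using (C1)--(C3).\eop

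\section{Appendix: Proof of Lemma~\ref{thin}}

Unless $m$ is indicated, norms refer to Lebesgue measure.

\emph{Step 1.} For $f\in C_0^\infty(\R^2)$, Ladyzhenskaya's inequality $\|f\|_4^2\le\sqrt2\,\|f\|_2\|\nabla f\|_2$ gives
$$\|f\|_2^2\le\|f\|_{L^2(m)}^2+|Z|^{1/2}\|f\|_4^2\le\|f\|^2_{L^2(m)}+\tfrac12\|f\|_2^2+|Z|\,\|\nabla f\|_2^2.$$
Hence $\|f\|^2_{L^4(m)}\le C(\|f\|^2_{L^2(m)}+\|\nabla f\|_2^2)$. By conformal invariance, $\|\nabla f\|_2^2$ is the Dirichlet integral on $X$. This Sobolev inequality implies $p(t,x,y)\le C(t\wedge1)^{-2}$, see \cite[Section~2.4]{Davies}. By \cite{Gr}, that bound improves to $C(t\wedge1)^{-2}e^{-c\,d(x,y)^2/t}$, which gives (C1).

For fixed $t$, put $u:=p(t,x,\cdot)=T_{t/2}\,p(t/2,x,\cdot)$. The spectral theorem gives $\|\nabla u\|_2^2\le Ct^{-1}p(t,x,x)$. Thus $\|u\|_\infty+\|\nabla u\|_2\le C$, uniformly in $x$.

\emph{Step 2.} Let $W$ start at $x$, and let $L:=\int_0^{t+1}1_Z(W_v)\,dv$. Using $1\wedge s\le\sqrt s$, we get
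$$q_{v,x}(Z)\le e^{-|x|^2/(8v)}+\big(|Z\setminus D(0,|x|/2)|/(2\pi v)\big)^{1/2},$$
so $\E L\le Ce^{-c|x|^2}$. The stopping time $\tau':=\tau_t\wedge(t+1)$ satisfies $t\le\tau'\le t+L$, and $\tau'\ne\tau_t$ implies $L\ge1$. Since $\E|W_{\tau'}-W_t|^2=2\E(\tau'-t)$,
\begin{equation}\label{weak}
\E\big[1\wedge|Y_t-W_t|\big]\le\E L+(2\E L)^{1/2}\le Ce^{-c|x|^2}.
\end{equation}

\emph{Step 3.} We may assume $|x|\ge4$. Let $v=u\lambda^2$ and $q$ be the Lebesgue densities of $p_{t,x}$ and $q_{t,x}$. Let $D:=D(x,|x|/2)$, and let $\phi_\eps$ be a standard mollifier of radius $\eps\le1$. Step~1 and thinness give
\begin{align*}
\|v-v*\phi_\eps\|_{L^1(D)}&\le\|u-u*\phi_\eps\|_{L^1(D)}+2\|u\|_\infty|Z\setminus D(0,|x|/4)|\\
&\le C|x|\eps+Ce^{-c|x|^2}.
\end{align*}
By \eqref{weak}, $\|(v-q)*\phi_\eps\|_1\le C\eps^{-1}e^{-c|x|^2}$. Also $\|q-q*\phi_\eps\|_1\le C\eps$. Take $\eps=e^{-c|x|^2/2}$, with $c$ from \eqref{weak}. Then, with a smaller $c$,
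$$\|p_{t,x}-q_{t,x}\|=\int(q-v)_+\le\|q-v\|_{L^1(D)}+q_{t,x}(D^c)\le Ce^{-c|x|^2}.$$

\emph{Step 4.} Let $s:=1/a$ and $T:=s+1$. Since $A_u\le u$, the process $Y$ visits the closed unit disc by time $s$ whenever $W$ does. Lemma~\ref{harnack}(b) gives
$$Ch_T(x)\ge q_{s,x}(D(0,1))\ge ce^{-a|x|^2}.\quad\blacksquare$$

\end{document}
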